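\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{statement}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{\thmname{#1} \thmnumber{#2}}
\theoremstyle{statement}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\varLambda}
\newcommand{\Ga}{\varGamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\GMod}{\operatorname{GMod}}
\newcommand{\GHom}{\mathrm{GHom}}
\newcommand{\GEnd}{\mathrm{GEnd}}
\newcommand{\GExt}{\mathrm{GExt}}
\newcommand{\gproj}{\operatorname{gproj}}
\newcommand{\ginj}{\operatorname{ginj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Graded almost split sequences]{Graded almost split sequences from a matrix\\ and a linear form}
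\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally finite quivers; graded modules; almost split sequences; Auslander-Reiten formula.}

\subjclass[2020]{16G20, 16G70, 16W50.}

\begin{abstract}
We give an elementary proof of the theorem of Lin and Liu on almost split sequences and Auslander-Reiten formulas in the category of all graded modules over an algebra given by a locally finite quiver with homogeneous relations. The almost split sequence is written down from a presentation matrix and one linear form, and each of its two factorization properties is checked by solving one linear equation. The same construction serves for finitely presented and for finitely copresented modules. It uses no extension groups, no stable categories and no existence criterion. The two Auslander-Reiten formulas are obtained independently from the same matrix.
\end{abstract}

\maketitle

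\section*{Introduction}

Almost split sequences were discovered by Auslander and Reiten for artin algebras; see \cite{ARS}. Auslander showed that, over any ring, such a sequence ends with each finitely presented non-projective module whose endomorphism ring is local; see \cite{Aus}. Graded versions are due to Gordon and Green and to Martinez-Villa, among others; see \cite{GoG, Mar}. Now let $\La$ be given by a locally finite quiver with homogeneous relations. The main result of Lin and Liu in \cite{LL1} provides, in the category of all graded $\La$-modules, an almost split sequence ending with each indecomposable non-projective finitely presented module and one starting with each indecomposable non-injective finitely copresented module, together with two Auslander-Reiten formulas; see \cite[(3.4.3), (3.5.1)]{LL1}. Our purpose is to prove all of these statements, under the same hypotheses, by linear algebra.

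The proof in \cite{LL1} has three stages. One establishes the Auslander-Reiten formulas, shows that the translations preserve indecomposability, and feeds both facts into an existence criterion of Liu, Ng and Paquette; see \cite[(2.3)]{LNP}. The same stages make up the later and more general account of Lin and Liu, which dispenses with the transpose; see \cite{LL2}. Martsinkovsky and Torrecillas also derive their existence theorem from an Auslander-Reiten formula; see \cite[(6.32)]{MaT}.

In our existence proof, the first and the third stage disappear. A matrix $u$ over $\La$ defines a finitely presented module $M$ and a finitely copresented module $N$. The second stage shrinks to the observation that the endomorphisms of both modules come from a single local algebra, formed by the pairs $(r,s)$ of matrices with $ur=su$. We choose a linear form $\psi$ such that
$$\psi(u)=1, \qquad \psi(ur)=\psi(su)=0 \ \mbox{ for all non-invertible pairs } (r,s).$$
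This form is itself an element of an injective module $I$ containing $N$. The middle term of the almost split sequence is the submodule of $I\oplus M$ generated by $N$ and $(\psi, m)$, where $m$ is the column of generators of $M$. The vanishing of $\psi(ur)$ makes the sequence right almost split, and the vanishing of $\psi(su)$ makes it left almost split.

The closest earlier construction is that of Gabriel for finite dimensional algebras; see \cite[Section 1]{Gab}. He applies the Nakayama functor to a presentation of $M$ and takes a fibre product determined by a linear form on the endomorphisms of $M$. Our middle term is such a fibre product, and our proof of the lifting property is in essence his argument in coordinates. The usual way to finish from there is to prove that the starting term is indecomposable and to invoke a characterization of almost split sequences such as \cite[(V.1.14)]{ARS}. What we add is to place the linear form on the space containing $u$. This makes the construction symmetric, so that the whole definition can be checked directly, for both kinds of modules at once. In particular, we need neither the minimality of a transposed presentation nor the fact that the two translations are mutually inverse. For the Auslander-Reiten formulas we claim no new idea: the argument is Krause's proof of Auslander's defect formula, reduced to a computation with $u$; see \cite{Kr1}.

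In Section 1, we recall the definitions and rewrite them in terms of matrices. In Section 2, we describe the morphisms from $M$ and into $N$; see (\ref{hom}) and (\ref{end}), and we identify each of these modules as a translate of the other; see (\ref{translate}). In Section 3, we construct the sequence and prove the existence theorem; see (\ref{matrix-ass}) and (\ref{main}). In Section 4, which does not depend on Section 3, we prove the formulas; see (\ref{formulas}). The applications to subcategories and the results on derived categories in \cite{LL1} are not treated here.

\section{Preliminaries}

This section sets up the language. The definitions agree with those in \cite{LL1}, but no result of that paper will be used.

\subsection{\sc Standard facts}\label{facts} We fix a field $k$ and put $D={\rm Hom}_k(-,k)$. Apart from linear algebra, the Yoneda Lemma and, in Section 4, the long exact sequences of extension groups, we need only the following classical facts; see, for instance, \cite{ARS, Kr2}.

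\begin{enumerate}[$(1)$]
\item A nonzero finite dimensional $k$-algebra with no idempotents other than $0$ and $1$ is local. The non-invertible elements of a local finite dimensional algebra form its radical, and they are nilpotent.
\item (Fitting) Let $P$ be an object of an abelian $k$-category with a finite dimensional endomorphism algebra. For any $g:P\to P$ and all large $n$, one has $P=\Ker g^n\oplus {\rm Im}\, g^n$, and $g$ restricts to an automorphism of ${\rm Im}\, g^n$.
\item (Krull-Remak-Schmidt) In an abelian category, a direct summand of a finite direct sum of objects with local endomorphism rings is isomorphic to the direct sum of some of these objects.
\end{enumerate}

\subsection{\sc Almost split sequences} A morphism $p:E\to M$ is {\it right minimal} if any endomorphism $e$ of $E$ with $pe=p$ is invertible. It is {\it right almost split} if it is not a retraction and all non-retractions $X\to M$ factor through it. {\it Left minimal} and {\it left almost split} morphisms are defined by reversing the arrows. An exact sequence
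$$0\longrightarrow N\stackrel{q}{\longrightarrow} E\stackrel{p}{\longrightarrow} M\longrightarrow 0$$
is {\it almost split} if $q$ is left minimal and left almost split, and $p$ is right minimal and right almost split.

\subsection{\sc Graded modules} For the rest of the paper, $Q$ is a quiver with only finitely many arrows starting or ending at each vertex, and $\La=kQ/R$, where the ideal $R$ is generated by homogeneous elements of degree at least two. We grade $\La$ and its opposite $\La^{\rm o}$ by path length, and write $e_x$ for the idempotent at $x\in Q_0$. The spaces $e_y\La_ie_x$ are finite dimensional, and $e_x\La_0e_x=ke_x$.

The objects of $\GMod\La$ are the graded left $\La$-modules $X=\oplus_{(i,x)\in\Z\times Q_0}X_i(x)$, with {\it pieces} $X_i(x)=e_xX_i$ of arbitrary dimension. Its morphisms preserve degrees. We write $\GHom$, $\GEnd$ and $\GExt$ for morphisms, endomorphisms and extensions in this category. Shifts are given by $X\langle j\rangle_i=X_{i+j}$. A graded module $X$ yields two graded $\La^{\rm o}$-modules $\fD X$ and $X^t$, with pieces
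$$(\fD X)_i(x)=D(X_{-i}(x)), \qquad (X^t)_i(x)=\GHom(X\langle -i\rangle, \La e_x).$$
The same notation applies with $\La$ and $\La^{\rm o}$ interchanged.

Let $\gproj\La$ and $\ginj\La$ consist of the finite direct sums of shifts of the $\La e_x$ and of the $\fD(\La^{\rm o}e_x)$, respectively. A graded module $M$ is {\it finitely presented} if there is an exact sequence
$$P^{-1}\stackrel{d}{\longrightarrow} P^0\stackrel{\pi}{\longrightarrow} M\longrightarrow 0$$
with $P^{-1},P^0\in\gproj\La$. This presentation is {\it minimal} if $d$ and $\pi$ are right minimal. For completeness, we include the usual proof that minimal presentations exist.

\begin{Lemma}\label{minimal}
Every finitely presented graded module has a minimal presentation.
\end{Lemma}

\begin{proof}
Morphism spaces in $\gproj\La$ are finite dimensional, and $\GEnd(\La e_x)=k$. So $\gproj\La$ is closed under direct summands by (\ref{facts})(3). Consider $f:P\to X$ with $P\in\gproj\La$. If $fg=f$ with $g$ not invertible, then $f$ vanishes on $\Ker g^n$, which is a nonzero direct summand of $P$ for large $n$. By induction on $\dim\GEnd(P)$, we get $P=P'\oplus P''$ with $f$ right minimal on $P'$ and zero on $P''$. Apply this to $\pi$, replace $P^0$ by $P'$, and compose $d$ with the projection onto $P'$. The result is again a presentation. Applying the same step to its first morphism makes it minimal.
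\end{proof}

Given a minimal presentation of $M$, one puts $\Tr M=\Coker(d^{\,t})$ and $\tau M=\fD\Tr M$. Our proofs work for any choice of this presentation. A graded module $N$ is {\it finitely copresented} if it is the kernel of a morphism in $\ginj\La$. Since the modules in $\ginj\La$ have finite dimensional pieces, $N\cong\fD^2N$ and $\fD N$ is finitely presented. One puts $\tau^-N=\Tr\fD N$.

\subsection{\sc Matrices}\label{matrices} As in covering theory, we shall regard graded modules as functors; compare \cite{BoG, Gre}. Let $\cC$ be the $k$-category whose objects are the finite, possibly empty, sequences in $\Z\times Q_0$. A morphism from $a=((i_\alpha,x_\alpha))_\alpha$ to $b=((j_\beta,y_\beta))_\beta$ is a matrix whose $(\beta,\alpha)$-entry lies in $e_{y_\beta}\La_{j_\beta-i_\alpha}e_{x_\alpha}$, and composition is the matrix product. The spaces $\cC(a,b)$ are finite dimensional.

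For $X\in\GMod\La$, let $X(a)=\oplus_\alpha X_{i_\alpha}(x_\alpha)$, viewed as a space of columns. A matrix $v\in\cC(a,b)$ maps $\xi\in X(a)$ to $v\xi\in X(b)$. This identifies $\GMod\La$, up to equivalence, with the category of $k$-linear functors from $\cC$ to $k$-spaces. Likewise, a graded $\La^{\rm o}$-module $L$ is a contravariant functor, with $L(a)=\oplus_\alpha L_{-i_\alpha}(x_\alpha)$.

In these terms, $(\fD X)(c)=D(X(c))$. The modules in $\gproj\La^{\rm o}$ are the $\cC(-,a)$, while those in $\gproj\La$ and in $\ginj\La$ are
$$P_a=\cC(a,-)=\oplus_\alpha(\La e_{x_\alpha})\langle -i_\alpha\rangle \quad\mbox{and}\quad I_b=D\cC(-,b).$$
Thus an element $\theta\in I_b(c)$ is a linear form on $\cC(c,b)$, and a matrix $v\in\cC(c,c')$ acts on it by
$$(v\theta)(w)=\theta(wv), \quad\mbox{for } w\in\cC(c',b).$$

By the Yoneda Lemma, the morphisms $P_a\to X$ are the maps $v\mapsto v\xi$, one for each $\xi\in X(a)$. Dually, a linear form $\lambda$ on $X(b)$ defines a morphism
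$$\hat\lambda:X\to I_b, \qquad \hat\lambda(\xi)(w)=\lambda(w\xi), \quad\mbox{for } \xi\in X(c),\ w\in\cC(c,b).$$
Every $h:X\to I_b$ arises from exactly one $\lambda$, namely $\lambda(\xi)=h(\xi)(1_b)$, because $h(\xi)(w)=h(w\xi)(1_b)$. It follows that $P_a$ is projective and $I_b$ is injective. Moreover, $X$ is a quotient of a direct sum of modules $P_a$, and the morphisms $\hat\lambda$ together embed $X$ in a product of modules $I_b$. So $\GMod\La$ has enough projective objects and enough injective objects.

Finally, $X^t(c)=\GHom(X,P_c)$, and similarly over $\La^{\rm o}$. Given $u\in\cC(a,b)$, the Yoneda Lemma therefore shows that $(-)^t$ interchanges the two morphisms
$$\cC(u,-):P_b\to P_a: v\mapsto vu \quad\mbox{and}\quad \cC(-,u):\cC(-,a)\to\cC(-,b): w\mapsto uw.$$

\section{The two modules of a matrix}

In this section we attach two graded modules to a matrix $u\in\cC(a,b)$. They will be the end terms of our sequence.

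\subsection{\sc Morphisms} Define a quotient $M_u$ of $P_a$ and a submodule $N_u$ of $I_b$ by
$$M_u(c)=\cC(a,c)/\cC(b,c)u, \qquad N_u(c)=\{n\in D\cC(c,b)\mid n(u\,\cC(c,a))=0\}.$$
That is, $M_u=\Coker\cC(u,-)$ and $N_u=\fD\Coker\cC(-,u)$. Let $m\in M_u(a)$ be the class of $1_a$. Every element of $M_u(c)$ is of the form $vm$ with $v\in\cC(a,c)$, and $vm=0$ if and only if $v\in\cC(b,c)u$.

\begin{Lemma}\label{hom}
For $X\in\GMod\La$, the following maps are natural isomorphisms.
\begin{enumerate}[$(1)$]
\item $\GHom(M_u,X)\to\{\xi\in X(a)\mid u\xi=0\}: f\mapsto f(m)$.
\item $\{\lambda\in D(X(b))\mid \lambda(uX(a))=0\}\to\GHom(X,N_u):\lambda\mapsto\hat\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The morphism $P_a\to X: v\mapsto v\xi$ factors through $M_u$ exactly when $u\xi=0$. The morphism $\hat\lambda:X\to I_b$ takes values in $N_u$ exactly when $\lambda(uw\xi)=0$ for all $c$, all $\xi\in X(c)$ and all $w\in\cC(c,a)$. This means that $\lambda(uX(a))=0$.
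\end{proof}

\subsection{\sc Endomorphisms} Consider the finite dimensional algebra
$$\Ga_u=\{(r,s)\in\cC(a,a)\times\cC(b,b)\mid ur=su\}.$$
It is the endomorphism algebra of $u$ in the category of morphisms of $\cC$; compare \cite[(IV.1)]{ARS}. An element $\gamma=(r,s)$ of $\Ga_u$ induces endomorphisms $\gamma_M$ of $M_u$ and $\gamma_N$ of $N_u$, given by
$$\gamma_M(vm)=vrm, \qquad \gamma_N(n)(w)=n(sw).$$
The equation $ur=su$ ensures that both are well defined.

\begin{Lemma}\label{end}
The maps $\gamma\mapsto\gamma_M$ and $\gamma\mapsto\gamma_N$ are surjective algebra anti-homomorphisms from $\Ga_u$ onto $\GEnd(M_u)$ and $\GEnd(N_u)$, respectively.
\end{Lemma}

\begin{proof}
Only the surjectivity needs an argument. Given $f\in\GEnd(M_u)$, write $f(m)=rm$. Then $urm=f(um)=0$. So $ur=su$ for some $s$, and $f=(r,s)_M$.

By Lemma \ref{hom}(2), an endomorphism of $N_u$ is of the form $\hat\lambda$, where $\lambda$ is a linear form on $N_u(b)$ vanishing on $uN_u(a)$. Since $N_u(b)\subseteq D\cC(b,b)$ and $\cC(b,b)$ is finite dimensional, $\lambda$ is the evaluation at some $s\in\cC(b,b)$. For all $n\in N_u(a)$, we have $n(su)=(un)(s)=\lambda(un)=0$. As $N_u(a)$ consists of all the forms vanishing on $u\,\cC(a,a)$, this forces $su=ur$ for some $r$. Finally, $\hat\lambda(n)(w)=\lambda(wn)=n(sw)$ for $n\in N_u(c)$ and $w\in\cC(c,b)$. So $\hat\lambda=(r,s)_N$.
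\end{proof}

\subsection{\sc The translates} Let us call $u$ {\it admissible} if $\Ga_u$ is local and $u$ is neither zero nor invertible. The next statement is the only place where minimal presentations are used.

\begin{Prop}\label{translate}
Let $M$ and $N$ be graded $\La$-modules.
\begin{enumerate}[$(1)$]
\item If $M$ is finitely presented, then $M\cong M_u$ and $\tau M\cong N_u$ for some matrix $u$, which is admissible in case $M$ is indecomposable and not projective.
\item If $N$ is finitely copresented, then $N\cong N_u$ and $\tau^-N\cong M_u$ for some matrix $u$, which is admissible in case $N$ is indecomposable and not injective.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The first morphism in a minimal presentation of $M$ has the form $\cC(u,-):P_b\to P_a$. Hence $M\cong M_u$, and $\tau M\cong\fD\Coker\cC(-,u)=N_u$ by (\ref{matrices}). Let $M$ be indecomposable and not projective. Then $u\ne0$ since $M\not\cong P_a$, and $u$ is not invertible since $M\ne0$.

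Let $\gamma=(r,s)$ be an idempotent in $\Ga_u$. Then $\gamma_M$ is $0$ or $1$. Replacing $\gamma$ by $1-\gamma$ if necessary, we may assume that $\gamma_M=1$, that is, $rm=m$. Since $P_a\to M_u$ is right minimal, the idempotent $r$ is invertible, so $r=1$. Then $su=u$, and the right minimality of $\cC(u,-)$ gives $s=1$ in the same way. Thus $\Ga_u$ is local by (\ref{facts})(1).

(2) The first morphism in a minimal presentation of $\fD N$ has the form $\cC(-,u):\cC(-,a)\to\cC(-,b)$. Hence $N\cong\fD^2N\cong N_u$, and $\tau^-N\cong\Coker\cC(u,-)=M_u$. Let $N$ be indecomposable and not injective. Then $u\ne0$ since $N\not\cong I_b$, and $u$ is not invertible since $N\ne0$.

If $(r,s)$ is an idempotent in $\Ga_u$, then left multiplication by $s$ induces an idempotent endomorphism of the indecomposable module $\fD N$. As above, we may assume that this is the identity. Minimality gives $s=1$, so $ur=u$, and then $r=1$. Thus $\Ga_u$ is local.
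\end{proof}

\section{Graded almost split sequences}

In this section we build an almost split sequence from an admissible matrix and deduce the existence theorem.

\subsection{\sc The construction} Fix an admissible matrix $u\in\cC(a,b)$, and write $M=M_u$, $N=N_u$ and $\Ga=\Ga_u$. The subspace $\{ur\mid (r,s)\in\rad\Ga\}$ of $\cC(a,b)$ does not contain $u$, because $u=ur$ with $r$ nilpotent would give $u=0$. So there is a linear form $\psi\in D\cC(a,b)=I_b(a)$ which vanishes on this subspace and satisfies $\psi(u)=1$. If $\gamma\in\Ga$ is invertible, then so are $\gamma_M$ and $\gamma_N$. Hence, for $\gamma=(r,s)\in\Ga$, we have
\begin{equation}\tag{$*$}
\psi(ur)=\psi(su)=0 \quad\mbox{whenever one of $\gamma$, $\gamma_M$, $\gamma_N$ is not invertible.}
\end{equation}
For any $w\in\cC(b,a)$, the pair $(wu,uw)$ lies in $\Ga$. It is not invertible, since otherwise $u$ would have a left inverse and a right inverse. Therefore,
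\begin{equation}\tag{$**$}
\psi(uwu)=0 \ \mbox{ for all } w\in\cC(b,a), \quad\mbox{that is,}\quad u\psi\in N(b).
\end{equation}

Let $E$ be the image of the morphism
$$\sigma:N\oplus P_a\longrightarrow I_b\oplus M:(n,v)\mapsto(n+v\psi,\,vm).$$
Define $q:N\to E$ by $q(n)=(n,0)$, and let $p:E\to M$ be the second projection.

\begin{Theo}\label{matrix-ass}
For any admissible matrix $u$, the sequence
$$0\longrightarrow N\stackrel{q}{\longrightarrow}E\stackrel{p}{\longrightarrow}M\longrightarrow0$$
constructed above is almost split in $\GMod\La$.
\end{Theo}

\begin{proof}
{\it The sequence is exact and does not split.} Clearly $q$ is injective, $p$ is surjective and $pq=0$. If $vm=0$, then $v=wu$ for some $w$, and $v\psi=w(u\psi)$ lies in $N$ by $(**)$. This proves exactness. A right inverse of $p$ would send $m$ to an element $(n+\psi,m)$, with $n\in N(a)$, which is annihilated by $u$. This is impossible, because
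$$(u(n+\psi))(1_b)=n(u)+\psi(u)=1.$$

{\it The morphism $q$ is left almost split.} Let $g:N\to X$ be a non-section. We first solve the equation
$$u\xi=g(u\psi)$$
for $\xi\in X(a)$. For this, it suffices that every linear form $\lambda$ on $X(b)$ vanishing on $uX(a)$ vanish at $g(u\psi)$. Such a form gives $\hat\lambda:X\to N$ by Lemma \ref{hom}(2), and $\hat\lambda g=\gamma_N$ for some $\gamma=(r,s)$ by Lemma \ref{end}. As $g$ is not a section, $\gamma_N$ is not invertible. By $(*)$,
$$\lambda(g(u\psi))=\gamma_N(u\psi)(1_b)=(u\psi)(s)=\psi(su)=0.$$
So a solution $\xi$ exists. The kernel of $\sigma$ consists of the pairs $(-wu\psi,wu)$, and the morphism $N\oplus P_a\to X:(n,v)\mapsto g(n)+v\xi$ vanishes on them. It therefore induces a morphism $g':E\to X$ with $g'q=g$.

\smallskip

{\it The morphism $p$ is right almost split.} Let $f:X\to M$ be a non-retraction. By $(**)$, we can define a linear form $\varphi$ on $M(a)$ by $\varphi(rm)=\psi(ur)$ for $r\in\cC(a,a)$. We first solve the equation
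$$\lambda(u\xi)=\varphi(f(\xi)), \quad\mbox{for all } \xi\in X(a),$$
for $\lambda\in D(X(b))$. For this, it suffices that $\varphi(f(\xi))=0$ whenever $u\xi=0$. Such a $\xi$ gives $h:M\to X$ with $h(m)=\xi$ by Lemma \ref{hom}(1), and $fh=\gamma_M$ for some $\gamma=(r,s)$ by Lemma \ref{end}. As $f$ is not a retraction, $\gamma_M$ is not invertible. By $(*)$,
$$\varphi(f(\xi))=\varphi(\gamma_M(m))=\varphi(rm)=\psi(ur)=0.$$
So a solution $\lambda$ exists. Now let $\xi\in X(c)$ for any $c$, and write $f(\xi)=vm$. For all $w\in\cC(c,a)$, we have
$$\hat\lambda(\xi)(uw)=\lambda(uw\xi)=\varphi(wvm)=\psi(uwv)=(v\psi)(uw).$$
This says that $\hat\lambda(\xi)-v\psi\in N(c)$. Hence $(\hat\lambda,f):X\to I_b\oplus M$ takes values in $E$, and its composite with $p$ is $f$.

\smallskip

{\it Both morphisms are minimal.} By Lemma \ref{end}, each endomorphism of $M$ or of $N$ is invertible or nilpotent. Let $e\in\GEnd(E)$. If $eq=q$, then $1-e=hp$ for some $h:M\to E$. Since the sequence does not split, $ph$ is nilpotent. Then $hp$ is nilpotent, and $e$ is invertible. If $pe=p$, then $1-e=qh$ for some $h:E\to N$. For the same reason $hq$ is nilpotent, so $qh$ is nilpotent, and $e$ is invertible.
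\end{proof}

\noindent{\sc Example.} Let $\La=k[z]$, so that $Q$ is a single loop. Take $u=z^\ell$ with $\ell\ge1$, going from degree $0$ to degree $\ell$. Then $\Ga=k$, $M=\La/(z^\ell)$ and $N\cong M\langle-1\rangle$, while $\psi$ is determined by $\psi(z^\ell)=1$. The module $E$ is the direct sum of the submodules generated by $(\psi,m)$ and by $(0,zm)$. We recover the familiar middle term $\La/(z^{\ell+1})\oplus(\La/(z^{\ell-1}))\langle-1\rangle$.

\subsection{\sc The existence theorem} Both parts of \cite[(3.5.1)]{LL1} are now instances of the same sequence.

\begin{Theo}\label{main}
Suppose that $\La$ is given by a locally finite quiver with homogeneous relations.
\begin{enumerate}[$(1)$]
\item For every finitely presented graded module $M$ which is indecomposable and not projective, $\GMod\La$ has an almost split sequence
$$0\longrightarrow\tau M\longrightarrow E\longrightarrow M\longrightarrow0.$$
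\item For every finitely copresented graded module $N$ which is indecomposable and not injective, $\GMod\La$ has an almost split sequence
$$0\longrightarrow N\longrightarrow E\longrightarrow\tau^-N\longrightarrow0.$$
\end{enumerate}
\end{Theo}

\begin{proof}
In either case, Proposition \ref{translate} identifies the two end terms with $N_u$ and $M_u$ for an admissible matrix $u$. Theorem \ref{matrix-ass} then supplies the sequence.
\end{proof}

\section{Graded Auslander-Reiten formulas}

It remains to prove the two formulas. In this section $u\in\cC(a,b)$ is an arbitrary matrix.

\subsection{\sc The defect formula} The following is Auslander's defect formula; compare \cite{Aus, Kr1}. We prove it by computing both sides from the action of $u$.

\begin{Lemma}\label{defect}
Let $Y$ be a graded module and $U$ a graded submodule. There is an isomorphism, natural in the pair $(Y,U)$, between
$$\Coker\big(\GHom(Y,N_u)\to\GHom(U,N_u)\big)$$
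and
$$D\Coker\big(\GHom(M_u,Y)\to\GHom(M_u,Y/U)\big).$$
\end{Lemma}

\begin{proof}
Put $H=(U(b)\cap uY(a))/uU(a)$. We have an exact sequence
$$0\longrightarrow H\longrightarrow U(b)/uU(a)\longrightarrow Y(b)/uY(a).$$
Applying $D$ and Lemma \ref{hom}(2), we identify the first cokernel with $DH$.

By Lemma \ref{hom}(1), $\GHom(M_u,Y/U)\cong\{\eta\in Y(a)\mid u\eta\in U(b)\}/U(a)$. Multiplication by $u$ maps this space onto $H$. The class of $\eta$ goes to zero exactly when $u(\eta-\xi)=0$ for some $\xi\in U(a)$, that is, when it comes from $\GHom(M_u,Y)$. This identifies the second cokernel with $H$. Both identifications commute with morphisms of pairs.
\end{proof}

\subsection{\sc The two formulas} Write $\underline{\GHom}$ and $\overline{\GHom}$ for the quotients of $\GHom$ by the morphisms factoring through a projective object and through an injective object of $\GMod\La$, respectively. The next statement contains \cite[(3.4.3)]{LL1}. The sharper form of its second part, with no double dual, is also obtained in \cite{LL2}.

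\begin{Theo}\label{formulas}
Suppose that $\La$ is given by a locally finite quiver with homogeneous relations. The following $k$-linear isomorphisms hold for all $X\in\GMod\La$, naturally in $X$.
\begin{enumerate}[$(1)$]
\item If $M$ is a finitely presented graded module, then
$$D\,\underline{\GHom}(M,X)\cong\GExt^1(X,\tau M).$$
\item If $N$ is a finitely copresented graded module, then
$$\overline{\GHom}(X,N)\cong D\,\GExt^1(\tau^-N,X),$$
and consequently, $D\,\overline{\GHom}(X,N)\cong D^2\GExt^1(\tau^-N,X)$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) By Proposition \ref{translate}(1), we may take $M=M_u$ and $\tau M=N_u$. Write $X=Y/U$ with $Y$ projective. The first cokernel in Lemma \ref{defect} is then $\GExt^1(X,\tau M)$. The second is $\underline{\GHom}(M,X)$, because a morphism $M\to X$ factors through a projective object if and only if it factors through $Y\to X$.

(2) By Proposition \ref{translate}(2), we may take $N=N_u$ and $\tau^-N=M_u$. Embed $U=X$ in an injective object $Y$. The first cokernel in Lemma \ref{defect} is then $\overline{\GHom}(X,N)$, because a morphism $X\to N$ factors through an injective object if and only if it extends to $Y$. The second is $\GExt^1(\tau^-N,X)$.

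In both cases a morphism $X\to X'$ is induced by a morphism of the chosen pairs $(Y,U)\to(Y',U')$, by the projectivity of $Y$ or the injectivity of $Y'$. So the naturality in $X$ follows from that in Lemma \ref{defect}.
\end{proof}

\noindent{\sc Remark.} The quiver and the grading play no part in Lemmas \ref{hom}, \ref{end} and \ref{defect} or in Theorem \ref{matrix-ass}. These hold, with the same proofs, for modules over any small $k$-category $\cC$ with finite dimensional morphism spaces.

\end{document}
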